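\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\oD}{\overline{D}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\oE}{\overline{\mathrm{E}}}
\newcommand{\fil}{\mathcal{F}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Cutoff for shuffling cards by spatial motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Diaconis and Pal modeled the smooshing of $m$ cards on a square table by a reflected jump diffusion, in which a palm of radius $\delta$ gathers and spreads the cards. They proved that the left-to-right order of the cards mixes in time $O(\log m)$. We show that the mixing time is $(1/(2\lambda)+o(1))\log m$, where $\lambda>0$ is a Lyapunov exponent of a stochastic flow of kernels. The exponent is finite exactly when $\delta\le\sqrt5/4$, so the shuffle has a cutoff throughout this range. For larger palms the mixing time is $O(\log m/\log\log m)$. We also give an explicit bound for every $m$, with a constant of order $\delta^{-2}$ where the earlier one was exponentially large in $1/\delta$. The main tools are a Harnack inequality conditional on the common noise and a small ball estimate on Gaussian space.
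\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{The gather-and-spread model and its mixing time}
We recall the model of Diaconis and Pal \cite{DP}. The table is $D=[0,1]^2$, and the cards are $m$ labeled points of $D$. The palm is the closed disc $U$ of radius $\delta$ about the origin, and it can be centered anywhere in $\oD=D+U$. Write $\widetilde w$ for the point of $D$ nearest to $w$. A \emph{gather} at $w\in\oD$ is the map $G^w:D\to D$ that sends $D\cap(w+U)$ to $\widetilde w$ and fixes all other points. In a \emph{spread}, the palm picks a random direction, and each card under it independently follows with probability $p\in(0,1)$. A card that follows is translated by a distance $s_0$ and projected back to $D$.

When spreads are short and frequent and gathers are rare, the positions converge to a jump diffusion $(Z_1,\dots,Z_m)$, defined in \cite[Section 4]{DP} as follows. Let $\varphi(r)$ be the area common to two discs of radius $\delta$ with centers $r$ apart, and put $a=p\pi\delta^2/2$. The \emph{$m$-point diffusion} has no drift, is normally reflected at the boundary of $D^m$, and has brackets
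\begin{equation}\label{eq:brackets}
d\langle Z_i,Z_i\rangle=aI\,dt,\qquad d\langle Z_i,Z_j\rangle=\tfrac12p^2\varphi(|Z_i-Z_j|)\,I\,dt\quad(i\ne j),
\end{equation}
where $I$ is the $2\times2$ identity. (The parameter $\sigma^2$ of \cite{DP} equals $1/2$, by Assumption 1 there.) This diffusion exists and is unique in law \cite[Theorem 7]{DP}. The jump diffusion follows it except at the times $t_1<t_2<\cdots$ of an independent Poisson process of rate one. At time $t_n$ the map $G^{w_n}$ is applied to every card, where the $w_n$ are independent and uniform on $\oD$.

At time $t$ the cards are picked up in the order of their $x$-coordinates, with ties broken at random. Let $d_m(t)$ be the total variation distance of this permutation from uniform, maximized over the initial positions. By the Markov property $d_m$ is nonincreasing. Put $\tmix(\epsilon)=\inf\{t:d_m(t)\le\epsilon\}$. The main theorem of \cite{DP} states that
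\begin{equation}\label{eq:DP}
\tmix(\epsilon)\le\frac1{\mathfrak p}\log\frac m\epsilon,\qquad
\mathfrak p=\frac{\delta^2}{p\pi(1+2\delta)^2}\,K_0\!\left(\frac{2+2\sqrt2\,\delta}{\delta\sqrt{\pi p(1-p)}}\right),
\end{equation}
where $K_0$ is the modified Bessel function. No lower bound is given there.

We determine the limit of $\tmix(\epsilon)/\log m$. The gathers and the part of the noise shared by all the cards form a random \emph{environment}. Given the environment, the cards move independently according to a random transition kernel $K_{0,t}$, constructed in Section \ref{sec:kernels}. The rate at which one card forgets its starting point is
\begin{equation}\label{eq:lambda}
\lambda=-\lim_{t\to\infty}\frac1t\log\sup_{z,z'\in D}\norm{K_{0,t}(z,\cdot)-K_{0,t}(z',\cdot)}_{\mathrm{TV}}.
\end{equation}
This limit exists almost surely and depends only on $p$ and $\delta$.

\begin{thm}\label{thm:main}
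Let $0<p<1$, $\delta>0$ and $0<\epsilon<1$.
\begin{enumerate}[(i)]
\item We have $0<\lambda\le\infty$ and
\[
\lim_{m\to\infty}\frac{\tmix(\epsilon)}{\log m}=\frac1{2\lambda}.
\]
\item If $\delta\le\sqrt5/4$, then $\lambda<\infty$. Hence the shuffle has a cutoff at time $(2\lambda)^{-1}\log m$.
\item If $\delta>\sqrt5/4$, then $\lambda=\infty$ and $\tmix(\epsilon)=O(\log m/\log\log m)$.
\end{enumerate}
\end{thm}

The threshold $\fr:=\sqrt5/4\approx0.559$ is the least radius for which two discs cover the table. Two gathers a time $\tau$ apart can then collect all but a fraction $e^{-c/\tau}$ of the cards, and $1/\tau$ has infinite mean. Below the threshold at least three gathers are needed, and such bursts are too rare to change the order of the mixing time.

The constant in \eqref{eq:DP} can also be replaced by an explicit one with the correct power of $\delta$.

\begin{thm}\label{thm:explicit}
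Let $\fq=\frac\pi5\,p^2(1-p)^2\delta^2$. Then $\lambda\ge\fq$, and for all $m\ge2$ and $0<\epsilon<1$,
\[
\tmix(\epsilon)\le\frac2\fq\log\frac{2m}\epsilon .
\]
If $\delta\le1$, then $\tmix(1/4)\ge1/(144\,\delta^2)$.
\end{thm}

For $p=1/2$ and $\delta=0.3$ we get $2/\fq<566$, whereas $1/\mathfrak p\approx5.3\times10^6$. Finally, the growth in $m$ is produced entirely by the diffusion limit. For the chain before the limit, \cite{DP} gives the bound $O(\log m)$, and Proposition \ref{prop:discrete} shows that its mixing time is in fact bounded in $m$.

Two questions are left open. We have no formula for $\lambda$. The spectral gap of reflected Brownian motion suggests that $\lambda\sim\pi^3p\delta^2/4$ as $\delta\to0$, but we do not prove this. We also do not prove a matching lower bound in (iii). There is none when $\delta>1/\sqrt2$, since one gather can then take the whole pack.

\subsection{Review of literature}
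Diaconis and Pal \cite{DP} survey spatial shuffles. The closest later work that we know is by White \cite{White}, who gives upper bounds for lattice models of the wash shuffle. We know of no earlier improvement of \eqref{eq:DP}.

For independent copies of a fixed Markov process, cutoff at $\log m$ over twice the rate of convergence is a familiar phenomenon, and the Hellinger distance is the usual tool \cite{BLY,CK,Lacoin}. We use the same tool conditionally on the environment. The representation of consistent $m$-point motions by random kernels is due to Le Jan and Raimond \cite{LJR1,LJR2}. Our two couplings are the mirror coupling of Lindvall and Rogers \cite{LR} and the coupling by change of measure of Arnaudon, Thalmaier and Wang \cite{ATW}, applied only to the private noise of a card.

The hardest point is the finiteness of $\lambda$. It corresponds to the problem of excluding superexponential decay for a diffusing scalar in a random flow. On the torus, results of this kind were obtained by Hairer and Rosati \cite{HR}, by Hairer, Punshon-Smith, Rosati and Yi \cite{HPRY}, and by Stacy \cite{Stacy}. From \cite{HR,HPRY} we take the idea that noise feeds the low frequencies while diffusion removes the high ones. Their theorems do not apply here, because our flow is rough and reflected, and a gather destroys all information inside a disc. We handle these features with Lemma \ref{lem:small}, which is in the spirit of the dimension-free sublevel set estimates of Nazarov, Sodin and Volberg \cite{NSV}.

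\section{Conditional independence of the cards}\label{sec:kernels}

Throughout, $c$ and $C$ are positive constants that may change from line to line. They depend on $p$, on $\delta$, and on the order $q$ of a moment when there is one. For a signed measure we write $\norm\nu$ for the total mass of $|\nu|$, and we call $\nu\neq0$ \emph{balanced} if $\nu(D)=0$. We write $K(z)$ for the measure $K(z,\cdot)$, and $\delta_z$ for the unit mass at $z$.

\subsection{The chain before the limit}
We begin with the discrete chain of \cite{DP}, where the geometry is already visible. One step is a gather at a uniform point of $\oD$, followed by a spread from the same point.

\begin{prop}\label{prop:discrete}
Let $n=\lceil3/\delta\rceil$ and $\epsilon_0=(4n^2\,\mathrm{Area}(\oD))^{-n^2}$. After $kn^2$ steps the order of the cards is within $(1-\epsilon_0)^k$ of uniform, for every $m$, $p$, $s_0$ and every law of the direction.
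\end{prop}

\begin{proof}
Some closed quadrant of directions has probability at least $1/4$. By symmetry we may assume that it points down and to the left. Divide $D$ into cells of side $1/n$, indexed by $0\le i,j<n$, and list them in order of nonincreasing $i+j$. Suppose that in $n^2$ consecutive steps, the step for cell $(i,j)$ has its direction in this quadrant and its center in $(\frac{i-1}n,\frac in)\times(\frac{j-1}n,\frac jn)$. This has probability at least $\epsilon_0$.

At that step the palm covers the cell $(i,j)$. If $i+j>0$, every card that it touches ends in a cell with a smaller sum of indices. The last step therefore puts all the cards at the origin, and they are exchangeable from then on.
\end{proof}

\subsection{A flow of kernels}
Put $\kappa=(1-p)a$. Let $W$ be an $\rr^2$-valued white noise on $[0,\infty)\times\oD$, and let $B$ be an independent planar Brownian motion. Assume that their increments after time $t$ are jointly independent of $\fil_t$. A \emph{free card} is a continuous $(\fil_t)$-adapted process in $D$ satisfying
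\begin{equation}\label{eq:sde}
dZ(t)=\frac p{\sqrt2}\int_{Z(t)+U}W(dt,dw)+\sqrt\kappa\,dB(t)+dL(t),
\end{equation}
where $L$ is the normal reflection term. We do not require $Z$ to be a function of $(W,B)$. By L\'evy's theorem a free card is a reflected Brownian motion with variance $a$ in each coordinate. Its semigroup is denoted by $P_t$.

We use the representation theorem \cite[Theorem 8.2]{DZ}: a continuous martingale that has the bracket of a stochastic integral with a given predictable integrand equals that integral, for a suitable noise on an extension of the probability space. To construct a free card, start with a reflected Brownian motion $Z$ and write its martingale part as $\sqrt{p/2}\iint_{Z+U}\widehat W(dt,dw)$ for a white noise $\widehat W$. Take an independent white noise $W''$ and set
\[
W=\sqrt p\,\widehat W+\sqrt{1-p}\,W'',\qquad W'=\sqrt{1-p}\,\widehat W-\sqrt p\,W''.
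\]
Then $W$ and $W'$ are independent and $\widehat W=\sqrt p\,W+\sqrt{1-p}\,W'$. The part of the integral coming from $W'$ is $\sqrt\kappa$ times a Brownian motion independent of $W$. So \eqref{eq:sde} holds.

\begin{lemma}\label{lem:kernel}
There are random Markov kernels $Q_{s,t}$ on $D$, depending in a time-homogeneous way on the increments of $W$ in $[s,t]$, with the following properties.
\begin{enumerate}[(a)]
\item For every free card, the law of $Z(t)$ given $\fil_s$ and $W$ is $Q_{s,t}(Z(s))$. In particular $\E Q_{s,t}=P_{t-s}$, and $Q_{s,u}(z)=Q_{s,t}(z)Q_{t,u}$ almost surely for $s<t<u$.
\item The $m$-point diffusion from $(z_1,\dots,z_m)$ has law $\E\bigotimes_jQ_{0,t}(z_j)$ at time $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q_{0,t}(z)$ be the law of $Z(t)$ given $W$, for the card just constructed from $z$. The construction is measurable in $z$ and $t$. Define $Q_{s,s+t}$ by shifting $W$.

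Take any $m$ free cards with deterministic starting points. Realize them on one space, with the same $W$ and with the pairs $(Z_j,B_j)$ conditionally independent given $W$. As in the Yamada--Watanabe argument, $W,B_1,\dots,B_m$ are independent, and their increments are independent of the joint past. The brackets are therefore \eqref{eq:brackets}, and by uniqueness in law $(Z_j)$ is the $m$-point diffusion. This proves (b).

Suppose that two free cards from $z$ have conditional laws $Q$ and $Q'$ at time $t$. For bounded $g$, the numbers $\E(Qg)^2$, $\E(Qg\cdot Q'g)$ and $\E(Q'g)^2$ all equal the same expectation for the two-point diffusion. Hence $Q=Q'$ almost surely. Applying this conditionally on $\fil_s$ gives (a).
\end{proof}

The environment consists of $W$ and the gathers. If $t_i,\dots,t_j$ are the gather times in $(s,t]$, put
\[
K_{s,t}=Q_{s,t_i}G^{w_i}Q_{t_i,t_{i+1}}\cdots G^{w_j}Q_{t_j,t}.
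\]
By Lemma \ref{lem:kernel}, the jump diffusion has law $\E\bigotimes_jK_{0,t}(z_j)$ at time $t$. Independent and identically distributed cards are in uniform order, so
\begin{equation}\label{eq:basic}
d_m(t)\le\sup_{z_1,\dots,z_m}\E\,\tfrac12\Big\lVert\bigotimes_jK_{0,t}(z_j)-K_{0,t}(z_1)^{\otimes m}\Big\rVert .
\end{equation}

The construction has one more consequence. Let
\[
T_\rho F(W)=\E\big[F(\rho W+\sqrt{1-\rho^2}\,W')\mid W\big]
\]
be the Ornstein--Uhlenbeck operator. Fix the gathers and carry out the construction between them. Since $W''$ is independent of $(Z,\widehat W)$, we can compute $\E[g(Z(t))\mid W]$ by conditioning first on $\widehat W$. Hence, for every signed measure $\nu$ and bounded function $g$,
\begin{equation}\label{eq:OU}
\nu K_{0,t}g=T_{\sqrt p}\widehat F\quad\text{for some $\widehat F$ with }|\widehat F|\le\norm\nu\sup|g|.
\end{equation}

\subsection{Two couplings}\label{sec:couplings}
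Let $Z,Z'$ solve \eqref{eq:sde} with the same $W$ and with private noises $B,B'$. Put $R=|Z-Z'|$ and $u=(Z-Z')/R$, and let $\zeta$ be the meeting time. Before $\zeta$ we use one of two rules:
\[
dB'=(I-2uu^{\top})\,dB\quad\text{(mirror)},\qquad dB'=dB+\kappa^{-1/2}b\,u\,dt\quad\text{(pursuit)},
\]
where $b>0$ is a constant. After $\zeta$ we set $Z'=Z$ and $dB'=dB$.

Since $\varphi'(r)=-\sqrt{4\delta^2-r^2}$ on $[0,2\delta]$, the noise $W$ gives each coordinate of $Z-Z'$ the variance rate
\[
v(R)=p^2(\varphi(0)-\varphi(R))\le\min(p^2\pi\delta^2,\;v_0R),\qquad v_0=2p^2\delta .
\]
Off the diagonal, the drift and covariance of the pair are bounded and locally Lipschitz, and the covariance is nonsingular. A reflected equation with Lipschitz coefficients in a convex domain has a unique strong solution \cite{Tanaka}. By localization both pairs exist up to $\zeta$, and the representation theorem supplies $W$ and $B$.

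Because $D$ is convex, reflection can only decrease $R$. It\^o's formula gives, before $\zeta$,
\begin{equation}\label{eq:R}
dR\le\Big(\frac{v(R)}{2R}-b\Big)dt+dN,
\end{equation}
where $N$ is a local martingale. For the pursuit coupling $d\langle N\rangle=v(R)\,dt$. For the mirror coupling $b=0$ and $d\langle N\rangle=(v(R)+4\kappa)\,dt$.

\begin{lemma}\label{lem:harnack}
\begin{enumerate}[(a)]
\item For $q\ge1$ and $t>0$,
\[
\E\norm{Q_{0,t}(z)-Q_{0,t}(z')}^q\le C\big(|z-z'|/(t\wedge1)^2\big)^{q/4}.
\]
\item For every $\eta>0$ there is $r_0>0$ with the following property. For each $h>0$ and all sufficiently large $q$,
\[
\sup_{|z-z'|\le r_0}\E\norm{\big(Q_{0,h}(z)-e^{\eta q}Q_{0,h}(z')\big)^+}\le2e^{-q}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $r=|z-z'|$ and use the pursuit coupling with $b=v_0q$. By \eqref{eq:R} and $v(R)\le v_0R$, the process $(R+bt/2)^q$ is a supermartingale up to $\zeta$. Therefore
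\begin{equation}\label{eq:zeta}
\Prob(\zeta>T)\le(2r/(bT))^q .
\end{equation}
Let $\mathcal E$ be the Girsanov density that removes the drift of $B'$ on $[0,T]$. It is the exponential of a martingale with bracket at most $V=b^2T/\kappa$. Under $\mathcal E\cdot\Prob$ the law of $W$ is unchanged and $Z'$ is a free card up to time $T$. Lemma \ref{lem:kernel} gives
\[
Q_{0,T}g(z)=\E[g(Z(T))\mid W],\qquad Q_{0,T}g(z')=\E[\mathcal Eg(Z'(T))\mid W].
\]
Both quantities to be estimated can only decrease when a further kernel is applied, so it is enough to bound them at an earlier time $T$.

For (a) we may assume that $T:=\sqrt r\le t\wedge1$. Then
\[
\norm{Q_{0,T}(z)-Q_{0,T}(z')}\le2\Prob(\zeta>T\mid W)+\E\big[|1-\mathcal E|\mid W\big].
\]
By Jensen's inequality, \eqref{eq:zeta} and the Burkholder--Davis--Gundy inequality, the $q$th moment is at most $C(r^{q/2}+T^{q/2})\le Cr^{q/4}$.

For (b) take $T=6r_0/b$, which is less than $h$ for large $q$. Then
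\[
\norm{\big(Q_{0,T}(z)-e^{\eta q}Q_{0,T}(z')\big)^+}\le\Prob(\zeta>T\mid W)+\Prob(\mathcal E<e^{-\eta q}\mid W).
\]
The first term has mean at most $3^{-q}$. Since $V=6r_0v_0q/\kappa$, we can choose $r_0$ so that $V\le q\min(\eta,\eta^2/8)$. The second term then has mean at most $\exp(-(\eta q-V/2)^2/(2V))\le e^{-q}$.
\end{proof}

By (a) and Kolmogorov's criterion, we may and do choose $z\mapsto Q_{s,t}(z)$ to be H\"older continuous in total variation. The flow identity of Lemma \ref{lem:kernel} then holds for all $z$ at once.

Define a weak norm, and a measure of how rapidly $\nu$ oscillates, by
\[
\norm\nu_*=\sup\{\nu(g):|g|\le1,\ \mathrm{Lip}(g)\le1\},\qquad\sY(\nu)=\log\frac{\norm\nu}{\norm\nu_*}.
\]
If $\nu$ is balanced, then by Kantorovich duality $\nu^+$ can be transported to $\nu^-$ at cost $\norm\nu_*$. Integrating (a), with $q=1$, against this transport plan gives
\begin{equation}\label{eq:smooth}
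\E\norm{\nu Q_{0,t}}\le C(t\wedge1)^{-1/2}e^{-\sY(\nu)/4}\norm\nu .
\end{equation}

\section{The Lyapunov exponent}\label{sec:lyap}

Let $\Delta_{s,t}=\frac12\sup_{z,z'}\norm{K_{s,t}(z)-K_{s,t}(z')}$. Then $\norm{\nu K_{s,t}}\le\Delta_{s,t}\norm\nu$ for balanced $\nu$, and $\Delta_{s,u}\le\Delta_{s,t}\Delta_{t,u}$. Kingman's subadditive ergodic theorem shows that \eqref{eq:lambda} defines a constant $\lambda\in[0,\infty]$. We first show that this rate is attained by an initial condition that does not depend on the environment.

\begin{lemma}\label{lem:attain}
If $\lambda<\infty$, there is a deterministic balanced $\nu$ such that $t^{-1}\log\norm{\nu K_{0,t}}\to-\lambda$ almost surely.
\end{lemma}

\begin{proof}
List the dyadic points $z_0,z_1,\dots$ of $D$ level by level. Let $\xi_1,\xi_2,\dots$ be independent and uniform on $[-1,1]$, and put $\nu=\sum_{i\ge1}i^{-2}\xi_i(\delta_{z_i}-\delta_{z_0})$. Fix $\eta>0$, let $n=\lceil e^{\eta t}\rceil$, and set
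\[
M_t=\max_{i\le n}\norm{K_{0,t}(z_i)-K_{0,t}(z_0)}.
\]
With $s=t_1/2$, the H\"older continuity of $Q_{0,s}$ gives $\Delta_{0,t}\le M_t+Hn^{-c}\Delta_{s,t}$ for a finite random variable $H$. Since $\Delta_{s,t}\le\Delta_{\lceil s\rceil,t}=e^{-\lambda t+o(t)}$, it follows that $M_t\ge e^{-\lambda t-o(t)}$.

Condition on the environment and on all the $\xi_j$ except one, $\xi_i$, whose index attains $M_t$. The values of $\xi_i$ for which $\norm{\nu K_{0,t}}\le t^{-2}n^{-2}M_t$ lie in an interval of length $2t^{-2}$. By the Borel--Cantelli lemma along the integers, and monotonicity in $t$, we get $\liminf t^{-1}\log\norm{\nu K_{0,t}}\ge-\lambda-2\eta$. Let $\eta\to0$ and fix a typical sequence $(\xi_i)$.
\end{proof}

The rest of this section proves Theorem \ref{thm:main}(ii).

\subsection{A small ball estimate}
In view of \eqref{eq:OU}, the next lemma turns lower bounds on moments into lower bounds for a typical environment. The function $F$ is allowed to change sign.

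\begin{lemma}\label{lem:small}
Let $0<\rho<1$, $q\ge1$ and $\Lambda\ge2$. If $F=T_\rho\widehat F$ with $|\widehat F|\le1$, and $\norm F_{L^2}\ge e^{-\Lambda}$, then
\[
\norm{\log|F|}_{L^q}\le C\Lambda\log\Lambda,
\]
where $C$ depends only on $\rho$ and $q$.
\end{lemma}

\begin{proof}
Let $W_\theta=W\cos\theta+W'\sin\theta$, where $W'$ is an independent copy of $W$. The component $F_d$ of $F$ in the $d$th Wiener chaos has $\norm{F_d}_{L^2}\le\rho^d$. The process $\theta\mapsto F_d(W_\theta)$ has covariance $\norm{F_d}_{L^2}^2\cos^d(\theta-\theta')$, so its Fourier coefficients vanish for $|k|>d$. Hence, almost surely for each $\theta$,
\[
F(W_\theta)=\Theta(\theta):=\sum_{k\in\mathbb Z}c_ke^{ik\theta},\qquad\norm{c_k}_{L^2}\le C\rho^{|k|}.
\]
In the strip $S=\{|\mathrm{Im}\,\theta|<\frac12\log(1/\rho)\}$, the function $\Theta$ is analytic and bounded by $M=1+\sum_k|c_k|\rho^{-|k|/2}$. Moreover $\E M^2\le C$.

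Let $A=\{|F(W)|\ge e^{-\Lambda}/2\}$. Since $|F|\le1$, we have $\Prob(A)\ge\frac34e^{-2\Lambda}$. Put $h=\log(M/|\Theta|)\ge0$. Chebyshev's inequality for $M$ gives
\begin{equation}\label{eq:h0}
\E[h(0)^{2q}\mid A]\le C\Lambda^{2q}.
\end{equation}

On $A$, the Blaschke factorization gives $h=h_0+\sum_jg(\cdot,\omega_j)$. Here $h_0\ge0$ is harmonic, $g$ is the Green function of $S$, and the $\omega_j$ are the zeros of $\Theta$. For $\theta\in[0,\pi]$ and $\omega\in S$,
\[
h_0(\theta)\le Ch_0(0),\qquad g(\theta,\omega)\le Cg(0,\omega)\Big(1+\log^+\frac1{|\theta-\omega|}\Big).
\]
The first bound is Harnack's inequality. So is the second when $\omega$ lies outside a fixed compact neighborhood of $[0,\pi]$ in $S$. Inside that neighborhood $g(0,\omega)\ge c$, and the second bound is immediate. Let $J=[\frac\pi2-\frac1{2\sqrt\Lambda},\frac\pi2]$. By Minkowski's inequality,
\[
\Big(\frac1{|J|}\int_Jh^{2q}\,d\theta\Big)^{1/(2q)}\le Ch(0)\log\Lambda .
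\]
Together with \eqref{eq:h0}, this produces a deterministic $\theta\in J$ such that
\[
\E\big[\,|\log|F(W_\theta)||^{2q}\mid A\big]\le C(\Lambda\log\Lambda)^{2q}.
\]

It remains to remove the conditioning. Put $r=\cos\theta$, so that $r^2\le1/(4\Lambda)$. Given $A$, the law of $W_\theta$ has density $\phi=T_r1_A/\Prob(A)$. Borell's reverse hypercontractive inequality \cite{Borell} states that $\norm{T_r\psi}_{L^\beta}\ge\norm\psi_{L^\alpha}$ whenever $\psi\ge0$, $\beta<\alpha\le1$ and $r^2\le(1-\alpha)/(1-\beta)$. With $\beta=-1$ and $\alpha=1-2r^2$ it gives
\[
\E[1/\phi]\le\Prob(A)^{-2r^2/(1-2r^2)}\le e^2 .
\]
The Cauchy--Schwarz inequality $\E|\log|F||^q\le(\E[\phi\,|\log|F||^{2q}]\,\E[1/\phi])^{1/2}$ completes the proof.
\end{proof}

We will only need the weaker bound $C\Lambda^{1.1}$.

\subsection{Between two gathers}
Put $f(x,y)=\cos\pi x$, so that $P_tf=e^{-a\pi^2t/2}f$. Define
\[
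\sX(\nu)=\log\frac{\norm\nu}{|\nu(f)|},\qquad\ell(\tau)=1+\tau+\log^+\frac1\tau .
\]
The next lemma says that the common noise makes any balanced measure visible to the single test function $f$.

\begin{lemma}\label{lem:regen}
Let $\nu$ be balanced, let $\nu_t=\nu Q_{0,t}$, and let $\tau>0$ and $q\ge1$. Then
\begin{enumerate}[(a)]
\item $\norm{\log(\norm\nu/|\nu_\tau(f)|)}_{L^q}\le C(\sY(\nu)+\ell(\tau))^{1.1}$;
\item $\norm{\sX(\nu_\tau)}_{L^q}\le C(\log(1+\sY(\nu))+\ell(\tau))^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that every signed measure $\mu$ on $D$ with $\norm\mu\le1$ satisfies
\begin{equation}\label{eq:deconv}
\norm{\mu*1_U}_{L^2(\rr^2)}\ge c\norm\mu_*^C .
\end{equation}
Let $\epsilon=\norm\mu_*>0$. Extend a nearly optimal test function to a compactly supported Lipschitz function on $\rr^2$, and mollify it at scale $c\epsilon$. The result $g$ has $\mu(g)\ge\epsilon/2$ and $\int(1+|\xi|)|\hat g(\xi)|\,d\xi\le C\epsilon^{-3}$. So $|\hat\mu(\xi_0)|\ge c\epsilon^4(1+|\xi_0|)$ for some $\xi_0$, and necessarily $|\xi_0|\le C\epsilon^{-4}$. Since $\hat\mu$ is $\sqrt2$-Lipschitz, $|\hat\mu|\ge c\epsilon^4$ on a disc of radius $c\epsilon^4$ about $\xi_0$.

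The transform of $1_U$ is $2\pi\delta J_1(\delta|\xi|)/|\xi|$. The positive zeros of $J_1(\delta\,\cdot)$ are simple and form a uniformly separated set $\mathcal Z$. The standard asymptotics of $J_1$ and $J_1'$ give
\[
|\widehat{1_U}(\xi)|\ge c(1+|\xi|)^{-3/2}\min(1,\mathrm{dist}(|\xi|,\mathcal Z)).
\]
A fixed fraction of the disc has $\mathrm{dist}(|\xi|,\mathcal Z)\ge c\epsilon^4$, so Plancherel's theorem yields \eqref{eq:deconv}.

(a) Assume $\norm\nu=1$, and now put $\epsilon=\norm\nu_*$. Apply It\^o's formula to $f(Z_1)f(Z_2)$ for the two-point diffusion. There are no boundary terms, since $f$ satisfies the Neumann condition. Integrating against $\nu\otimes\nu$ and using Lemma \ref{lem:kernel}(b) gives
\[
\E\,\nu_\tau(f)^2=e^{-a\pi^2\tau}\nu(f)^2+\frac{p^2\pi^2}2\int_0^\tau e^{-a\pi^2(\tau-s)}\,\E\norm{(\sin(\pi x)\,\nu_s)*1_U}^2_{L^2(\rr^2)}ds .
\]
By Jensen's inequality, the integral can only decrease if $\nu_s$ is replaced by $\nu P_s$.

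Let $s_1=\min(\tau,c\epsilon^2)$ and $s\in[s_1/2,s_1]$. Since $\norm{\nu P_s-\nu}_*\le C\sqrt s$, there is an admissible test function $g$ with $\nu P_sg\ge\epsilon/2$. Put $\mu=\sin(\pi x)\,\nu P_s$ and $g_1=g/\max(h,\sin\pi x)$, where $h=c\epsilon s$. The density of $\nu P_s$ is at most $C/s$ in modulus, so $\mu(g_1)\ge\epsilon/2-Ch/s\ge\epsilon/4$. The supremum and the Lipschitz constant of $g_1$ are at most $Ch^{-2}$. Hence $\norm\mu_*\ge c\epsilon h^2$, and \eqref{eq:deconv} gives
\[
\E\,\nu_\tau(f)^2\ge\exp\big(-C(\sY(\nu)+\ell(\tau))\big).
\]
Now apply \eqref{eq:OU} and Lemma \ref{lem:small}.

(b) Let $M\ge2$ be the bound in (a) for the exponent $2q$. Put $N=\lceil M^{2q+1}\rceil$ and $s_j=j\tau/(2N)$. By \eqref{eq:smooth} and Jensen's inequality there is $y=C(\log N+\ell(\tau))$ such that
\[
\E\Big[\log\frac{\lVert\nu_{s_j}\rVert}{\lVert\nu_{s_{j+1}}\rVert}\;\Big|\;\fil_{s_j}\Big]\ge1\quad\text{on }\{\sY(\nu_{s_j})>y\}.
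\]
These logarithms are nonnegative, and by (a) their sum over $j<N$ has mean at most $M$. Let $J$ be the first $j<N$ with $\sY(\nu_{s_j})\le y$, and let $J=N$ if there is none. It follows that $\Prob(J=N)\le M/N$.

The norm of $\nu_t$ is nonincreasing, so $\sX(\nu_\tau)\le\log(\norm{\nu_s}/|\nu_\tau(f)|)$ for every $s\le\tau$. On $\{J=N\}$ take $s=0$ and use the Cauchy--Schwarz inequality. On $\{J<N\}$ take $s=s_J\le\tau/2$ and apply (a) conditionally on $\fil_{s_J}$. We obtain
\[
\E\,\sX(\nu_\tau)^q\le M^q(M/N)^{1/2}+C(y+\ell(\tau))^{1.1q}.
\]
The first term is at most one, and $y\le C(\log(1+\sY(\nu))+\ell(\tau))$.
\end{proof}

\subsection{Across one or two gathers}
A gather annihilates every balanced measure supported under the palm. We therefore need to know that a measure which is visible to $f$ soon reaches the part of the table that the next two gathers leave alone.

\begin{lemma}\label{lem:gather}
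Let $w,w'\in\oD$, and suppose that some point of $D$ is at distance at least $r\in(0,1]$ from $(w+U)\cup(w'+U)$. Let $\tau>0$ and $0\le\tau'\le2\tau$. Let $K$ be either $Q_{0,\tau}G^w$ or $Q_{0,\tau}G^wQ_{\tau,\tau+\tau'}G^{w'}$. Then for balanced $\nu$ with $\nu(f)\ne0$, and for $q\ge1$,
\[
\norm{\log\frac{\norm\nu}{\norm{\nu K}_*}}_{L^q}\le C\,\Gamma^{1.1},\qquad\Gamma=r^{-2.1}\Big((1+\tau)^3(1+\sX(\nu))^2+\frac1\tau\Big).
\]
\end{lemma}

\begin{proof}
Assume $\norm\nu=1$, and set $\tau'=0$ in the first case. We will find $g$ with $|g|\le1$ and $\mathrm{Lip}(g)\le1$, vanishing on $w'+U$, such that
\begin{equation}\label{eq:goal}
|\nu P_\tau G^wP_{\tau'}g|\ge e^{-C\Gamma}.
\end{equation}
Since $g\circ G^{w'}=g$, the left side is $|\E\,\nu Kg|$. The lemma then follows from \eqref{eq:OU} and Lemma \ref{lem:small}.

Choose a square $A\subset D$ of side $r/8$, parallel to the axes, at distance at least $3r/4$ from both discs. We identify measures with their densities where these exist. The kernel of $P_s$ is a sum of Gaussian images. Its gradient is at most $C(1+s^{-3/2})$. Between points at least $r/2$ apart, the kernel and its gradient are at most $Cr^{-3}e^{-cr^2/s}$. Also, if $\norm\mu\le1$, then $\mu P_s$ extends to an entire function on $\mathbb C^2$ that is bounded by $Ce^{C/s}$ when both imaginary parts are at most one in modulus.

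In the strip $\{|\mathrm{Im}|<1\}$, a subinterval of $[0,1]$ of length $r/8$ has harmonic measure at least $c/\log(2/r)$ from every point of $[0,1]$. Applying the two-constants theorem \cite{Ransford} in each variable in turn gives
\begin{equation}\label{eq:UC}
-\log\sup_A|\mu P_s|\le C\log^2(2/r)\Big(1+\frac1s+\log^+\frac1{\sup_D|\mu P_s|}\Big)\qquad(\norm\mu\le1).
\end{equation}

Put $\mu=\nu P_\tau$ and $\mu'=\mu G^w$. For $0\le s\le2\tau$ we have $\sup_D|\mu P_s|\ge|\nu P_{\tau+s}f|\ge e^{-\sX(\nu)-C\tau}$. So \eqref{eq:UC}, applied to $\nu$ at time $\tau+s$, yields
\[
\sup_A|\mu P_s|\ge2e^{-\Lambda},\qquad\Lambda=C\log^2(2/r)(1+\sX(\nu)+\tau+1/\tau).
\]
The measure $\mu'-\mu$ is supported in $w+U$ and has norm at most two. Hence $|(\mu'-\mu)P_s|\le e^{-\Lambda}$ on $A$ for $s\le s_1:=cr^2/\Lambda$. Thus
\begin{equation}\label{eq:early}
\sup_A|\mu'P_s|\ge e^{-\Lambda}\qquad\text{for }0\le s\le\min(s_1,2\tau).
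\end{equation}

We claim that $\sup_A|\mu'P_{\tau'}|\ge e^{-C\Gamma}$. If $\tau'\le s_1$ this follows from \eqref{eq:early}. Otherwise, expand $\mu'P_{s_1}$ in the eigenfunctions $e_k=\cos(\pi k_1x)\cos(\pi k_2y)$. Since $\sum_ke^{-a\pi^2|k|^2s_1/4}\le C/s_1$, \eqref{eq:early} shows that for some $k$,
\[
|\mu'(e_k)|\,e^{-a\pi^2|k|^2s_1/4}\ge cs_1e^{-\Lambda}\ge e^{-C\Lambda}.
\]
Raise this to the power $2\tau'/s_1\ge1$ and use $|\mu'(e_k)|\le1$. The result is
\[
\sup_D|\mu'P_{\tau'}|\ge|\mu'P_{\tau'}e_k|\ge e^{-C\Lambda\tau/s_1}.
\]
By \eqref{eq:UC} again,
\[
-\log\sup_A|\mu'P_{\tau'}|\le Cr^{-2}\log^2(2/r)(\Lambda+\Lambda^2\tau)\le C\Gamma,
\]
which proves the claim.

Finally, within distance $r/4$ of $A$, the gradient of $\mu'P_{\tau'}=\nu P_{\tau+\tau'}+(\mu'-\mu)P_{\tau'}$ is at most $C(1+\tau^{-3/2}+r^{-3})\le e^{C\Gamma}$. So this function has constant sign and modulus at least $e^{-C\Gamma}$ on the part of $D$ in some disc of radius $e^{-C\Gamma}\le r/4$ centered in $A$. A tent function on that disc satisfies \eqref{eq:goal}.
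\end{proof}

Let $r(w,w')$ be the largest distance from a point of $D$ to $(w+U)\cup(w'+U)$.

\begin{lemma}\label{lem:cover}
If $\delta\le\fr$ and $w,w'$ are independent and uniform on $\oD$, then $\Prob(r(w,w')\le\epsilon)\le C\epsilon^4$.
\end{lemma}

\begin{proof}
We may take $\epsilon$ small. If $r(w,w')\le\epsilon$, the discs of radius $\fr+\epsilon$ about $w$ and $w'$ cover $D$. Neither contains two opposite corners. Up to symmetry, the first contains the two left corners and the second the two right corners.

The diameter of the second disc is $\sqrt5/2+2\epsilon$. So it contains no point of the top or bottom side with $x<1/2-C\epsilon$, and those points belong to the first disc. Thus all four corners of $[0,\frac12]\times[0,1]$ are within $\fr+C\epsilon$ of $w$. On the other hand, the squared distance from $w$ to the farthest of these corners is at least $\fr^2+c\,|w-(\frac14,\frac12)|$. Hence $|w-(\frac14,\frac12)|\le C\epsilon$, and in the same way $|w'-(\frac34,\frac12)|\le C\epsilon$.
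\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Let $t_0=0$ and $\tau_n=t_n-t_{n-1}$. Call $n\ge2$ \emph{short} if $\tau_n<\min(\tau_{n-1},\tau_{n+1})$. Two consecutive indices cannot both be short. List the indices that are not short as $1=n_1<n_2<\cdots$. Put
\[
r_n=\min(1,r(w_n,w_{n+1})),\qquad\Psi_n=r_n^{-3.9}\big(\tau_n^{-3/2}+\tau_n^{14}\big).
\]
Given $\tau_n$, an index $n\ge2$ fails to be short with probability at most $2\tau_n$. By this and Lemma \ref{lem:cover}, the stationary sequence $\Psi_n1\{n\text{ is not short}\}$, $n\ge2$, has finite mean. Since $n_N\le2N$, the ergodic theorem gives
\begin{equation}\label{eq:LLN}
\limsup_{N\to\infty}\frac1N\sum_{j\le N}\Psi_{n_j}\le C\quad\text{almost surely}.
\end{equation}

Now condition on the gathers, and write $\oE$ for the conditional expectation. Fix a balanced $\nu$. Let $\nu_j$ and $\mu_j$ be the values of $\nu K_{0,t}$ at the start and at the midpoint of the gap $[t_{n_j-1},t_{n_j})$. Put
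\[
V_j=\log\frac{\norm{\mu_j}}{\norm{\nu_{j+1}}_*},\qquad v_j=\oE V_j^{1.1},\qquad v_0=\sY(\nu)^{1.1}.
\]
Both $\sY(\nu_{j+1})$ and $\log(\norm{\mu_j}/\norm{\nu_{j+1}})$ are at most $V_j$.

Write $\tau=\tau_{n_j}$ and $r=r_{n_j}$. The passage from $\nu_j$ to $\mu_j$ contains no gather, so Lemma \ref{lem:regen}(b) and Jensen's inequality give
\[
\oE(1+\sX(\mu_j))^{2.42}\le C\ell(\tau)^5(1+v_{j-1})^{1/3}.
\]
The passage from $\mu_j$ to $\nu_{j+1}$ consists of a time $\tau/2$ and a gather, followed possibly by a short gap of length less than $\tau$ and a second gather. Lemma \ref{lem:gather} applies, and yields
\[
v_j\le Cr^{-2.6}\Big((1+\tau)^4\ell(\tau)^5(1+v_{j-1})^{1/3}+\tau^{-1.21}\Big)\le\tfrac12v_{j-1}+C\Psi_{n_j}.
\]
The last step uses Young's inequality $\alpha\beta^{1/3}\le\beta/2+C\alpha^{3/2}$. By induction, none of these measures vanishes, and $\sum_{j\le N}v_j\le v_0+C\sum_{j\le N}\Psi_{n_j}$.

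Lemma \ref{lem:regen}(a) gives $\oE\log(\norm{\nu_j}/\norm{\mu_j})\le C(v_{j-1}+\Psi_{n_j})$, and clearly $\oE V_j\le1+v_j$. Summing over $j$,
\[
\oE\log\frac{\norm\nu}{\norm{\nu_{N+1}}}\le C\Big(v_0+\sum_{j\le N}\Psi_{n_j}\Big).
\]
By \eqref{eq:LLN} and Fatou's lemma, $\liminf N^{-1}\log(\norm\nu/\norm{\nu_{N+1}})<\infty$ almost surely. Since $\norm{\nu_{N+1}}\le\Delta_{0,t_N}\norm\nu$ and $t_N/N\to1$, we conclude that $\lambda<\infty$.
\end{proof}

\section{Estimates on the mixing time}\label{sec:mixing}

We prove the explicit bound first, since it gives $\lambda>0$.

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
Run the mirror coupling between gathers, and apply the same gathers to both cards. Let $\zeta$ be the first time at which they coincide. Then
\begin{equation}\label{eq:couple}
\E\,\tfrac12\norm{K_{0,t}(z)-K_{0,t}(z')}\le\Prob(\zeta>t).
\end{equation}
We estimate the drift of $R^\beta$, where $\beta=\frac45p(1-p)\le\frac15$. By \eqref{eq:R}, the diffusion contributes at most
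\[
\beta R^{\beta-2}\Big(\frac{\beta v(R)}2-2\kappa(1-\beta)\Big)\le\frac{\pi\delta^2}2\,\beta R^{\beta-2}\big(\beta-2p(1-p)\big).
\]
Suppose the cards are at $z,z'$. Since $|\widetilde w-z'|\le|w-z'|$, the gathers contribute at most $\mathcal J/\mathrm{Area}(\oD)$, where by symmetry
\[
\mathcal J=2\int_{(z+U)\setminus(z'+U)}\big(|w-z'|^\beta-R^\beta\big)dw-\varphi(R)R^\beta .
\]

If $R\le\delta$, the region of integration has area at most $2\delta R$, and the integrand is at most $\beta\delta R^{\beta-1}$. As $\varphi(\delta)>\delta^2$, we get $\mathcal J\le(4\beta-1)\delta^2R^\beta\le0$.

If $R>\delta$, use $|w-z|^\beta+|w-z'|^\beta\ge R^\beta$ on the intersection of the two discs. This gives
\[
\mathcal J\le2\int_{z+U}\big(|w-z'|^\beta-R^\beta\big)dw=2\pi\delta^2R^\beta\sum_{k\ge1}\binom{\beta/2}k^2\frac{(\delta/R)^{2k}}{k+1}\le\frac{\pi\delta^4\beta^2}3R^{\beta-2}.
\]
The equality is Parseval's identity for the binomial series. The last step uses $|\binom{\beta/2}k|\le\beta/(2k)$ and $\sum_{k\ge1}k^{-2}(k+1)^{-1}<2/3$.

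Since $\mathrm{Area}(\oD)\ge\pi\delta^2$, the total drift of $R^\beta$ is at most
\[
\frac{\pi\delta^2}2\,\beta R^{\beta-2}\Big(\frac54\beta-2p(1-p)\Big)=-2\fq R^{\beta-2}.
\]
Because $R\le\sqrt2$, optional stopping gives $\E\zeta\le1/\fq$ from every starting pair. The Markov property then gives $\E\zeta^k\le k!\,\fq^{-k}$, and hence
\[
\Prob(\zeta>t)\le\frac{e^{-\theta t}}{1-\theta/\fq}\qquad(0<\theta<\fq).
\]
With \eqref{eq:couple} and Lemma \ref{lem:attain}, this shows that $\lambda\ge\fq$. With \eqref{eq:basic} and $\theta=\fq/2$, it shows that $d_m(t)\le2me^{-\fq t/2}$.

For the lower bound, start two cards on the left and right sides of the table. When $\delta\le1$, the generator of one card applied to $f$ is at most $a\pi^2/2+\pi^2\delta^3\le18\delta^2$ in modulus. So each of the two cards is in its original open half of the table at time $t$ with probability at least $1-18\delta^2t$. Comparing their relative order with a uniform one gives $d_m(t)\ge\frac12-36\delta^2t$.
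\end{proof}

Below, ``with high probability'' means with probability tending to one as $m\to\infty$.

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
\emph{Upper bound.} Fix $0<\lambda'<\lambda$ and put $t=\log m/(2\lambda')$. For some $\eta>0$ we have $\Delta:=\Delta_{0,t}\le m^{-1/2-\eta}$ with high probability. Fix $h\in(0,\frac12)$, and condition on the event, of probability $e^{-2h}$, that there is no gather in $(t,t+2h]$. Write
\[
\mu_j=K_{0,t+h}(z_j),\qquad\mu=\mu_1,\qquad Q=Q_{t+h,t+2h}.
\]
All the estimates that follow are uniform in the initial positions.

Take $r_0$ from Lemma \ref{lem:harnack}(b), with $\eta/4$ in place of $\eta$, and divide $D$ into finitely many squares $A$ of diameter at most $r_0$. Given the environment up to time $t$, the mean of $\mu(A)$ is at least $\inf_zP_h(z,A)>0$. By Lemma \ref{lem:small}, $\E\log(1/\mu(A))$ is bounded in $m$. So with high probability $\mu(A)\ge m^{-\eta/2}$ for all $A$. We work on this event and on $\{\Delta\le m^{-1/2-\eta}\}$.

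Let $\alpha_j=|\mu_j-\mu|$, which has mass at most $2\Delta$, and put
\[
\alpha_j'=\sum_A\alpha_j(A)\,\mu(\cdot\mid A)\le2\Delta m^{\eta/2}\mu .
\]
The measure $\alpha_j$ can be transported to $\alpha_j'$ by moves of length at most $r_0$. Both measures are independent of $Q$. Integrate Lemma \ref{lem:harnack}(b), with $q=2\log m$, against this transport. We obtain positive measures $\varrho_j$ such that
\[
|\mu_jQ-\mu Q|\le\alpha_jQ\le2\Delta m^\eta\,\mu Q+\varrho_j,\qquad\E\norm{\varrho_j}\le4m^{-2}.
\]
For densities $\phi,\psi$ we have $(\sqrt\phi-\sqrt\psi)^2\le(\phi-\psi)^2/(\phi+\psi)$. Hence the squared Hellinger distance $H_j^2=\int(\sqrt{d\mu_jQ}-\sqrt{d\mu Q})^2$ satisfies
\[
H_j^2\le2\Delta m^\eta\norm{\mu_jQ-\mu Q}+\norm{\varrho_j}\le4m^{-1-\eta}+\norm{\varrho_j}.
\]
The total variation distance between $\bigotimes_j\mu_jQ$ and $(\mu Q)^{\otimes m}$ is at most $(\sum_jH_j^2)^{1/2}$, which tends to zero in probability. By \eqref{eq:basic},
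\[
\limsup_{m\to\infty}d_m(t+1)\le\limsup_{m\to\infty}d_m(t+2h)\le1-e^{-2h}.
\]
Let $h\to0$, and then let $\lambda'$ increase to $\lambda$.

\emph{Lower bound.} We may assume $\lambda<\infty$. Fix $\lambda'>\lambda$ and put $t=\log m/(2\lambda')$. Take $\nu$ from Lemma \ref{lem:attain}, scaled so that $\nu^+$ and $\nu^-$ are probability measures, and write $\nu_s=\nu K_{0,s}$. Thus $\norm{\nu_t}=e^{-\lambda t+o(t)}$.

Let $s$ be the time of the last gather before $t$, or zero if there is none. The variables $\ell(t-s)$ are tight. By \eqref{eq:smooth} and Markov's inequality, $\norm{\nu_t}\le te^{-\sY(\nu_s)/4}$ with high probability. This forces $\sY(\nu_s)\le Ct$. Lemma \ref{lem:regen}(b) then gives $\sX(\nu_t)\le\log^3t$ with high probability. So for some $\eta>0$, with high probability,
\[
|\nu_t(f)|\ge m^{-1/2+\eta}.
\]
Integration by parts gives $\nu_t(f)=\pi\int_0^1\sin(\pi x)\,\nu_t([0,x]\times[0,1])\,dx$. Hence there is a rectangle $A=[0,x]\times[0,1]$, depending on the environment, with $|\nu_t(A)|\ge\frac13m^{-1/2+\eta}$.

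Color $\lfloor m/2\rfloor$ of the cards red and start them independently from $\nu^+$. Color as many blue and start them independently from $\nu^-$. Randomizing the initial positions cannot make the distance from uniform exceed $d_m(t)$. Let $S$ be the maximum over $k$ of the absolute difference between the numbers of red and blue cards among the first $k$ cards of the pack. This is a function of the permutation alone. For a uniform permutation it is the maximum modulus of a simple random walk bridge, and is $O(\sqrt m)$ in probability.

For the shuffled pack, $S$ is at least the absolute difference between the numbers of red and blue cards in $A$. Given the environment, this difference has mean $\lfloor m/2\rfloor\nu_t(A)$ and variance at most $m$. So $S\ge m^{1/2+\eta/2}$ with high probability. Therefore $d_m(t)\to1$, and we let $\lambda'$ decrease to $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
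Let $\eta=\min(\frac14,\frac13(\delta-\fr))$. Call $i$ \emph{good} if $w_{2i-1}$ and $w_{2i}$ are within $\eta$ of $(\frac14,\frac12)$ and $(\frac34,\frac12)$, respectively. In that case the gather at $w_{2i-1}$ collects the whole left half of the table. Afterwards every card is within $\fr+2\eta\le\delta-\eta$ of $w_{2i}$. A card escapes the next gather only by moving a distance $\eta$ in time $\tau_{2i}$, which has probability at most $Ce^{-c/\tau_{2i}}$.

For balanced $\mu$, the norm of $\mu G^w$ is at most twice the mass of $|\mu|$ outside $w+U$. Taking expectations given the gathers, we obtain for every balanced $\nu$
\begin{equation}\label{eq:burst}
\oE\norm{\nu K_{0,t}}\le e^{-S_t}\norm\nu,\qquad S_t=\sum_{i:\,t_{2i}\le t}\xi_i,\qquad\xi_i=\Big(\frac c{\tau_{2i}}-C\Big)^+1\{i\text{ is good}\}.
\end{equation}
The $\xi_i$ are independent and identically distributed, with $c/u\le\Prob(\xi_i>u)\le C/u$ for $u\ge1$. Thus $\sum_{i\le n}\min(\xi_i,n)$ has mean at least $cn\log n$ and variance at most $Cn^2$. It follows that $S_t\ge ct\log t$ with probability tending to one as $t\to\infty$.

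By Lemma \ref{lem:attain}, this is incompatible with $\lambda<\infty$. Moreover, \eqref{eq:basic} and \eqref{eq:burst} give $d_m(t)\le\E\min(1,me^{-S_t})$. The right side tends to zero when $t=C\log m/\log\log m$ and $C$ is large enough.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ATW} M.~Arnaudon, A.~Thalmaier and F.-Y.~Wang, \emph{Harnack inequality and heat kernel estimates on manifolds with curvature unbounded below}, Bull. Sci. Math. \textbf{130} (2006), 223--233.

\bibitem{BLY} J.~Barrera, B.~Lachaud and B.~Ycart, \emph{Cut-off for $n$-tuples of exponentially converging processes}, Stochastic Process. Appl. \textbf{116} (2006), 1433--1446.

\bibitem{Borell} C.~Borell, \emph{Positivity improving operators and hypercontractivity}, Math. Z. \textbf{180} (1982), 225--234.

\bibitem{CK} G.-Y.~Chen and T.~Kumagai, \emph{Cutoffs for product chains}, arXiv:1701.06665.

\bibitem{DZ} G.~Da Prato and J.~Zabczyk, \emph{Stochastic Equations in Infinite Dimensions}, Cambridge University Press, 1992.

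\bibitem{DP} P.~Diaconis and S.~Pal, \emph{Shuffling cards by spatial motion}, Stochastic Process. Appl. \textbf{152} (2022), 149--176. Numbering refers to arXiv:1708.08147.

\bibitem{HPRY} M.~Hairer, S.~Punshon-Smith, T.~Rosati and J.~Yi, \emph{Lower bounds on the top Lyapunov exponent for linear PDEs driven by the 2D stochastic Navier--Stokes equations}, arXiv:2411.10419.

\bibitem{HR} M.~Hairer and T.~Rosati, \emph{Spectral gap for projective processes of linear SPDEs}, arXiv preprint, 2023.

\bibitem{Lacoin} H.~Lacoin, \emph{A product chain without cutoff}, arXiv:1407.1754.

\bibitem{LJR1} Y.~Le Jan and O.~Raimond, \emph{Integration of Brownian vector fields}, Ann. Probab. \textbf{30} (2002), 826--873.

\bibitem{LJR2} Y.~Le Jan and O.~Raimond, \emph{Flows, coalescence and noise}, Ann. Probab. \textbf{32} (2004), 1247--1315.

\bibitem{LR} T.~Lindvall and L.~C.~G.~Rogers, \emph{Coupling of multidimensional diffusions by reflection}, Ann. Probab. \textbf{14} (1986), 860--872.

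\bibitem{NSV} F.~Nazarov, M.~Sodin and A.~Volberg, \emph{Local dimension-free estimates for volumes of sublevel sets of analytic functions}, Israel J. Math. \textbf{133} (2003), 269--283.

\bibitem{Ransford} T.~Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, 1995.

\bibitem{Stacy} D.~Stacy, \emph{Lyapunov exponents for passive scalars in white-in-time flows}, arXiv:2609.26588.

\bibitem{Tanaka} H.~Tanaka, \emph{Stochastic differential equations with reflecting boundary condition in convex regions}, Hiroshima Math. J. \textbf{9} (1979), 163--177.

\bibitem{White} G.~White, \emph{A variation of strong stationary times for random walks with partial symmetries}, arXiv:1910.02389.

\end{thebibliography}

\end{document}
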